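\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\w}{\omega}
\newcommand{\x}{\times}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\PN}{\mathrm{P}(\w)}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\NN}{\w^{\w}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sgg}{\sone(\Gamma,\Gamma)}
\newcommand{\sgw}{\sone(\Gamma,\Omega)}
\newcommand{\sgo}{\sone(\Gamma,\mathrm{O})}
\newcommand{\sbgg}{\sone(\Gamma_{\mathrm{Bor}},\Gamma_{\mathrm{Bor}})}
\newcommand{\Gp}{\mathsf{Gp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\rest}{\restriction}
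\newcommand{\set}[2]{\{\,#1 : #2\,\}}
\newcommand{\seq}[2]{\langle\,#1 : #2\,\rangle}
\newcommand{\bv}[1]{[\![\,#1\,]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{restate}[1]
 {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\ \itshape}{\par\medskip}

\title{Scales, products and open $\gamma$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 54D20; Secondary: 03E17, 03E35}
\keywords{scales, products, Scheepers diagram, $\gamma$-sets, additivity numbers}

\begin{document}

\begin{abstract}
Pawlikowski, Szewczak and Zdomskyy proved that the product of a finite power of a
$\kappa$-fin-unbounded scale set with a set $Y$ satisfying $\sbgg$ satisfies $\sgw$.
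We replace the Borel hypothesis on $Y$ by a strictly weaker condition on open covers.
This condition is also necessary if $\kappa=\fb=\fc$, or if all finite powers of $Y$ are
Hurewicz. It holds for every set satisfying $\sgg$ when $\kappa\le\max\{\fg,\covM\}$.
A bound on $\kappa$ is needed: the conclusion can fail for a $\fb$-scale set and a set
satisfying $\sgg$, and for $\kappa=\fd$ it can fail even for a $\gamma$-set.
The first counterexample also shows that the additivity number of $\sgg$ can be smaller
than $\fb$, which answers a question of Scheepers.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{space} is a Tychonoff topological space, and \emph{almost all} means all
but finitely many. Let $\cU$ be a cover of a space $Z$ with $Z\notin\cU$. It is an
\emph{$\w$-cover} if every finite subset of $Z$ lies in one of its members, and a
\emph{$\gamma$-cover} if it is infinite and every point lies in almost all of its members.
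We write $\mathrm O$, $\Omega$, $\Gamma$ and $\Gamma_{\mathrm{Bor}}$ for the classes of open
covers, open $\w$-covers, open $\gamma$-covers and countable Borel $\gamma$-covers.
We consider the following properties of $Z$.
\begin{description}
\item[$\sone(\mathcal A,\mathcal B)$] given covers $\cU_0,\cU_1,\dotsc$ in $\mathcal A$, one can
choose $U_n\in\cU_n$ so that $\set{U_n}{n\in\w}$ is a cover in $\mathcal B$;
\item[\textnormal{Hurewicz}] given open covers $\cU_0,\cU_1,\dotsc$, one can choose finite
$\mathcal F_n\sub\cU_n$ so that every point lies in $\bigcup\mathcal F_n$ for almost all $n$.
\end{description}
A \emph{set of reals}, or simply a \emph{set} with a topological property, is a space
homeomorphic to a subspace of the Cantor space $\PN$. A \emph{$\gamma$-set} is a set satisfying
$\sone(\Omega,\Gamma)$. For sets of reals we have the following part of the extended Scheepers
diagram~\cite{coc1,coc2,ST}.
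\[
\begin{tikzcd}[row sep=small]
 & \text{Hurewicz} & &\\
\sbgg\arrow{r} & \sgg\arrow{r}\arrow{u} & \sgw\arrow{r} & \sgo\\
 & \sone(\Omega,\Gamma)\arrow{u} & &
\end{tikzcd}
\]
These properties pass to closed subsets and to continuous images, and $\PN$ does not satisfy
$\sgo$~\cite{coc2}.

The space $\PN$ splits into the family $\Fin$ of finite sets and the family $\roth$ of infinite
sets. An infinite set is identified with its increasing enumeration, and $a\le^*b$ means that
$a(n)\le b(n)$ for almost all $n$. Boundedness refers to $\le^*$. For the cardinals $\fb$, $\fd$,
$\fg$, $\covM$ and $\fc$, see~\cite{Blass}. A \emph{$\fb$-scale} is an unbounded
$\le^*$-increasing sequence of length $\fb$ in $\roth$, and its union with $\Fin$ is a
\emph{$\fb$-scale set}. The \emph{intervals of} $d\in\roth$ are the sets $[d(n),d(n+1))$, and a
set \emph{omits} an interval if it is disjoint from it. Following Pawlikowski, Szewczak and
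Zdomskyy~\cite{PSZ}, a set $X\sub\roth$ is \emph{$\kappa$-fin-unbounded} if $|X|\ge\kappa$ and for
every $d\in\roth$ there is $S\sub X$ with $|S|<\kappa$ such that, for each finite $F\sub X\sm S$,
the set $\bigcup F$ omits infinitely many intervals of $d$. The space $X\cup\Fin$ is then a
\emph{$\kappa$-fin-unbounded scale set}. Every $\fb$-scale is
$\fb$-fin-unbounded~\cite[Proposition~3.3]{PSZ}.

Bartoszy\'nski and Tsaban~\cite{BT} showed that all finite powers of a $\fb$-scale set are
Hurewicz, and asked whether they satisfy $\sgo$. A positive answer follows from the next theorem.

\begin{thm}[{Pawlikowski--Szewczak--Zdomskyy~\cite[Theorem~2.2]{PSZ}}]\label{thm:PSZ}
If $\kappa\le\fd$ is an infinite regular cardinal, $X$ is $\kappa$-fin-unbounded and the set $Y$
satisfies $\sbgg$, then $(X\cup\Fin)^k\x Y$ satisfies $\sgw$ for all $k$.
\end{thm}

Less was known under hypotheses on open covers of $Y$. Miller, Tsaban and Zdomskyy proved that
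the product of a $\covM$-concentrated space with a Hurewicz $\sgo$ space satisfies
$\sgo$~\cite[Section~3]{MTZ}. If $\kappa\le\covM$ and $Y$ is a $\gamma$-set, then the product in
Theorem~\ref{thm:PSZ} satisfies $\sone(\Omega,\Omega)$~\cite[Theorem~4.1]{PSZ}. Problems 7.6--7.10
of~\cite{PSZ} ask what happens for $\gamma$-sets without this bound. We study the following
question.

\begin{prob}
For which sets $Y$ does the conclusion of Theorem~\ref{thm:PSZ} hold? Is it enough that $Y$
satisfies $\sgg$, or that $Y$ is a $\gamma$-set?
\end{prob}

In Definition~\ref{def:Gp} we introduce a property $\Gp(\kappa)$. Roughly, it says that a single
selection from sequences of open $\gamma$-covers solves fewer than $\kappa$ selection problems at
once, and produces a groupable $\w$-cover in each of them. Our main result is as follows.

\begin{restate}{thm:main}
Let $\kappa$ be an infinite regular cardinal, let $X$ be $\kappa$-fin-unbounded, and let $Y$ be a
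space satisfying $\Gp(\kappa)$. Then $(X\cup\Fin)^k\x Y$ satisfies $\sgw$ for all $k$, also when
$X\cup\Fin$ carries the Michael topology.
\end{restate}

The next theorem describes the spaces to which this applies.

\begin{restate}{thm:classes}
A set $Y$ satisfies $\Gp(\kappa)$ in each of the following cases.
\begin{enumerate}
\item $Y$ satisfies $\sbgg$ and $\kappa\le\fd$.
\item $Y$ satisfies $\sgg$ and $\kappa\le\max\{\fg,\covM\}$.
\item $Y$ satisfies $\sgw$, all its finite powers are Hurewicz, and $\kappa\le\covM$.
\item $Y$ is a finite power of a $\fb$-scale set and $\kappa\le\fd$.
\end{enumerate}
\end{restate}

Case (1) recovers Theorem~\ref{thm:PSZ}. A $\fb$-scale set has an unbounded Borel subset, so it
does not satisfy $\sbgg$. Thus case (4) shows, in $\mathsf{ZFC}$, that the new hypothesis is
strictly weaker for every $\kappa\le\fd$. By case (2), the word ``Borel'' can be dropped from
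Theorem~\ref{thm:PSZ} whenever $\fd=\max\{\fg,\covM\}$. This includes models of $\fd=\aleph_1$,
models of Martin's Axiom, and the Cohen, Mathias and Miller models.

No weaker hypothesis on $Y$ is provably sufficient.

\begin{restate}{thm:char}
Let $\kappa$ be a regular cardinal for which a $\kappa$-fin-unbounded set exists, and let $Y$ be a
set. Assume that all finite powers of $Y$ are Hurewicz, or that $\kappa=\fb=\fc$. Then $Y$
satisfies $\Gp(\kappa)$ if and only if $(X\cup\Fin)^k\x Y$ satisfies $\sgw$ for all
$\kappa$-fin-unbounded sets $X$ and all $k$.
\end{restate}

Finally, the bound in case (2) cannot be removed. A \emph{tower} is a sequence in $\roth$ that is
strictly decreasing modulo finite sets. An unbounded tower of regular length $\kappa$ is
$\kappa$-fin-unbounded, and one of length $\fb$ is a $\fb$-scale
(see Section~\ref{sec:counter}).

\begin{restate}{thm:random}
It is consistent with $\fb=\fc=\aleph_2$ that $\PN$ is a union of $\aleph_1$ sets satisfying
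$\sgg$, and that there are a set $Y$ satisfying $\sgg$, a set $A$ of cardinality $\aleph_1$ and an
unbounded tower $X$ of length $\fb$ such that neither $A\x Y$ nor $(X\cup\Fin)\x Y$ satisfies
$\sgo$.
\end{restate}

\begin{restate}{thm:gamma}
It is consistent with $\fd=\fc=\aleph_2$ that there are a $\gamma$-set $Y$, a set $A$ of
cardinality $\aleph_1$ and an unbounded tower $X$ of length $\fd$ such that neither $A\x Y$ nor
$(X\cup\Fin)\x Y$ satisfies $\sgo$.
\end{restate}

Hence the versions of Theorem~\ref{thm:PSZ} for $\sgg$ and for $\gamma$-sets are both independent
of $\mathsf{ZFC}$. This settles Problem~7.9 of~\cite{PSZ} and the part of Problem~7.6 that concerns
$\fd$. Theorem~\ref{thm:random} also answers Scheepers's question whether the additivity number of
$\sgg$ must equal $\fb$ (see~\cite[Problem~6.13]{TsOpen}), and two questions from~\cite{MTZ}.
One case remains open: we do not know whether $\mathsf{ZFC}$ proves the product theorem for
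$\gamma$-sets when $\kappa=\fb$. These matters are discussed in Section~\ref{sec:comments}.

\section{Products with $\kappa$-fin-unbounded scale sets}

It is convenient to work with sequences instead of covers. A sequence of open sets is a
\emph{$\gamma$-sequence} on $Z$ if every point of $Z$ lies in almost all of its terms. It is an
\emph{$\w$-sequence} on $Z$ if every finite subset of $Z$ lies in infinitely many of its terms.
The terms may be open in a space containing $Z$. A \emph{$\gamma$-matrix} is a family
$\langle U_{n,m}\rangle$ in which every row $\seq{U_{n,m}}{m\in\w}$ is a $\gamma$-sequence.

A space satisfies $\sgg$ (respectively, $\sgw$) if and only if for every $\gamma$-matrix there is
$f\in\NN$ such that $\seq{U_{n,f(n)}}{n\in\w}$ is a $\gamma$-sequence (respectively, an
$\w$-sequence). Indeed, if the whole space occurs in a row, we select it, and the other rows can
be thinned out to pairwise disjoint $\gamma$-covers.

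\begin{defn}\label{def:Gp}
Let $Y$ be a space.
\begin{enumerate}
\item A family $\langle W_{n,l}\rangle$ of open subsets of $Y$, increasing in $l$, is
\emph{groupable} if there is $h\in\roth$ such that, for every finite $G\sub Y$ and almost all $i$,
\[
G\sub W_{n,h(i+1)}\quad\text{for some } n\in[h(i),h(i+1)).
\]
\item An \emph{array} on $Y$ is a family $\langle V_{n,m,l}\rangle$ of open subsets of $Y$,
increasing in $l$, such that the sets $V_{n,m}:=\bigcup_lV_{n,m,l}$ form a $\gamma$-matrix.
A function $f\in\NN$ is \emph{good} for the array if $\langle V_{n,f(n),l}\rangle$ is groupable.
\item The space $Y$ satisfies $\Gp(\kappa)$ if for every family of fewer than $\kappa$ arrays on
$Y$ there is a function that is good for all of them.
\end{enumerate}
\end{defn}

Item (1) is modeled on the groupable $\w$-covers of Ko\v cinac and Scheepers~\cite{KS}.
In item (3), the witness $h$ may depend on the array.

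The \emph{Michael topology} on $X\cup\Fin$ makes the points of $X$ isolated and leaves the
neighborhood bases at the points of $\Fin$ unchanged. We denote this space by
$(X\cup\Fin)_{\mathrm M}$.

\begin{thm}\label{thm:main}
Let $\kappa$ be an infinite regular cardinal, let $X$ be $\kappa$-fin-unbounded, and let $Y$ be a
space satisfying $\Gp(\kappa)$. Then $(X\cup\Fin)_{\mathrm M}^k\x Y$ and $(X\cup\Fin)^k\x Y$
satisfy $\sgw$ for all $k$.
\end{thm}

The proof combines the Galvin--Miller method of omitting intervals~\cite{GM} with the closing-off
argument of~\cite[Lemma~2.8]{PSZ}. We first carry out a single step.

\begin{lem}\label{lem:step}
Under the assumptions of Theorem~\ref{thm:main}, let $\langle U_{n,m}\rangle$ be a $\gamma$-matrix
of open subsets of $(X\cup\Fin)_{\mathrm M}^k\x Y$, and let $A\sub X$ with $|A|<\kappa$. There are
$f\in\NN$ and $B\sub X$ with $|B|<\kappa$ such that $\seq{U_{n,f(n)}}{n\in\w}$ is an $\w$-sequence
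on $(\Fin\cup A\cup(X\sm B))^k\x Y$.
\end{lem}

\begin{proof}
For a finite set $H\sub A$, put
\begin{align*}
N^H_{n,l}&:=H\cup\set{x\in X\cup\Fin}{x\cap[n,l)=\emptyset},\\
V^H_{n,m,l}&:=\operatorname{Int}\set{y\in Y}{(N^H_{n,l})^k\x\{y\}\sub U_{n,m}}.
\end{align*}
We check that this is an array. The sets $V^H_{n,m,l}$ increase with $l$. Fix $n$ and $y\in Y$.
For almost all $m$, the finite set $(H\cup\mathrm P(n))^k\x\{y\}$ is contained in $U_{n,m}$.
For such $m$ there are $l\ge n$ and a neighborhood $O$ of $y$ such that
$B_0\x\dots\x B_{k-1}\x O\sub U_{n,m}$ whenever each $B_i$ is a singleton from $H$ or has the form
$\set{x\in X\cup\Fin}{x\cap l=s}$ with $s\sub n$. These sets cover $N^H_{n,l}$, and thus
$O\sub V^H_{n,m,l}$.

Take $f$ good for all these arrays, with witnesses $h_H$. Apply the definition of
$\kappa$-fin-unboundedness to each $h_H$, and let $B$ be the union of the resulting exceptional
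sets. Since $\kappa$ is regular, $|B|<\kappa$.

Consider finite sets $E\sub\Fin$, $H\sub A$, $F\sub X\sm B$ and $G\sub Y$, and put $h:=h_H$.
The set $\bigcup(E\cup F)$ omits $[h(i),h(i+1))$ for infinitely many $i$. For almost all of these
$i$ there is $n\in[h(i),h(i+1))$ with $G\sub V^H_{n,f(n),h(i+1)}$. Then
$E\cup H\cup F\sub N^H_{n,h(i+1)}$, and so $(E\cup H\cup F)^k\x G\sub U_{n,f(n)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a $\gamma$-matrix on $(X\cup\Fin)_{\mathrm M}^k\x Y$ and partition $\w$ into infinite sets
$N_0,N_1,\dotsc$. Put $A_0:=\emptyset$. Given $A_j$, apply Lemma~\ref{lem:step} to $A_j$ and to
the rows indexed by $N_j$. This defines $f$ on $N_j$ and gives a set $B_j$. Put
$A_{j+1}:=A_j\cup B_j$.

For every finite $F\sub X$ there is $j$ with $F\cap A_{j+1}=F\cap A_j$, and then
$F\sub A_j\cup(X\sm B_j)$. It follows that the selection given by $f$ is an $\w$-sequence on the
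whole product. The product with the standard topology is a continuous image of this one.
\end{proof}

\section{Applications to classes of sets of reals}

In this section we prove the following result.

\begin{thm}\label{thm:classes}
A set $Y$ satisfies $\Gp(\kappa)$ in each of the following cases.
\begin{enumerate}
\item $Y$ satisfies $\sbgg$ and $\kappa\le\fd$.
\item $Y$ satisfies $\sgg$ and $\kappa\le\max\{\fg,\covM\}$.
\item $Y$ satisfies $\sgw$, all its finite powers are Hurewicz, and $\kappa\le\covM$.
\item $Y$ is a finite power of a $\fb$-scale set and $\kappa\le\fd$.
\end{enumerate}
\end{thm}

We need two criteria for groupability. The first adapts the idea behind Peng's theorem that
Hurewicz spaces satisfy $\mathsf S_{\mathrm{fin}}(\Gamma,\Omega)$~\cite{Peng,TsBook}. It makes no
assumption on the powers of $Y$. The second is a variant of a result of Ko\v cinac and
Scheepers~\cite{KS}.

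\begin{lem}\label{lem:group}
Let $\langle W_{n,l}\rangle$ be a family of open subsets of a space $Y$, increasing in $l$, and put
$W_n:=\bigcup_lW_{n,l}$. The family is groupable in each of the following cases.
\begin{enumerate}
\item $Y$ is Hurewicz and $\seq{W_n}{n\in\w}$ has a $\gamma$-subsequence.
\item All finite powers of $Y$ are Hurewicz and $\seq{W_n}{n\in\w}$ is an $\w$-sequence.
\end{enumerate}
\end{lem}

\begin{proof}
It is enough to find, for each $r\ge1$, a function $g_r$ such that for every $G\sub Y$ with
$|G|\le r$ and almost all $j$,
\begin{equation}\label{eq:gr}
G\sub W_{n,g_r(j)}\quad\text{for some }n\in[j,g_r(j)).
\end{equation}
Indeed, take $g$ with $g(j)>j$ for all $j$ and $g_r\le^*g$ for all $r$. Then $h(0):=0$ and
$h(i+1):=g(h(i))$ define a witness.

(1) Let $\seq{W_n}{n\in N}$ be a $\gamma$-sequence, where $N$ is infinite. We obtain
\eqref{eq:gr} with $n\in N$, by induction on $r\ge0$. Choose $g_0$ so that each $[j,g_0(j))$ meets
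$N$. Given $g_r$, put
\[
O_{j,l}:=\bigcup\Bigl\{\,\bigcap_{n\in N\cap[i,g_r(i))}W_{n,l}\ :\ i\ge j,\ g_r(i)\le l\,\Bigr\}.
\]
For each $j$, these sets form an increasing open cover of $Y$. Since $Y$ is Hurewicz, there is
$g_{r+1}$ such that $\seq{O_{j,g_{r+1}(j)}}{j\in\w}$ is a $\gamma$-sequence.

Let $|G|\le r$ and $y\in Y$, and let $j$ be large. There is $i\ge j$ such that
$g_r(i)\le g_{r+1}(j)$ and $y\in W_{n,g_{r+1}(j)}$ for all $n\in N\cap[i,g_r(i))$. By the
inductive hypothesis, one of these $n$ satisfies $G\sub W_{n,g_r(i)}$. For this $n$ we have
$G\cup\{y\}\sub W_{n,g_{r+1}(j)}$ and $n\in[j,g_{r+1}(j))$.

(2) For each $j$, the sets $\bigcup_{j\le n<l}(W_{n,l})^r$, where $l\in\w$, form an increasing open
cover of $Y^r$. The Hurewicz property of $Y^r$ gives $g_r$.
\end{proof}

A family $\mathcal D\sub\roth$ is \emph{groupwise dense} if it is closed under taking infinite
almost subsets and, for every partition of $\w$ into finite intervals, it contains the union of
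some infinitely many of them. Fewer than $\fg$ such families always have a common element.
For $b\in\roth$, let $f_b(n)$ be the least element of $b$ greater than $n$. Tsaban and Zdomskyy
used these functions to relate $\fg$ to the Menger property~\cite{TZ}.

\begin{lem}\label{lem:g}
Let $\langle V_{n,m}\rangle$ be a $\gamma$-matrix on a space $Y$ satisfying $\sgg$. Let
$\mathcal D$ consist of all $a\in\roth$ such that $\seq{V_{n,f_b(n)}}{n\in\w}$ has a
$\gamma$-subsequence for every infinite $b\sub^*a$. Then $\mathcal D$ is groupwise dense.
\end{lem}

\begin{proof}
Closure under almost subsets is clear. Let $I_0,I_1,\dotsc$ be a partition of $\w$ into
consecutive finite intervals. The sets $W_{n,j}:=\bigcap_{m\in I_j}V_{n,m}$ form a
$\gamma$-matrix. Hence there are numbers $j(n)$ with $n<\min I_{j(n)}$ such that
$\seq{W_{n,j(n)}}{n\in\w}$ is a $\gamma$-sequence. Choose $n_0<n_1<\dotsb$ with
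$\max I_{j(n_t)}\le n_{t+1}$, and put $a:=\bigcup_tI_{j(n_t)}$.

An infinite set $b\sub^*a$ meets $I_{j(n_t)}$ for infinitely many $t$. For almost all of these $t$
we have $f_b(n_t)\in I_{j(n_t)}$, and so $W_{n_t,j(n_t)}\sub V_{n_t,f_b(n_t)}$. Thus
$a\in\mathcal D$.
\end{proof}

The next lemma is a guessing argument of the kind used in~\cite[Lemma~3.3]{MTZ}.

\begin{lem}\label{lem:cov}
If every array on $Y$ has a good function, then $Y$ satisfies $\Gp(\covM)$.
\end{lem}

\begin{proof}
Consider fewer than $\covM$ arrays, with good functions $f_\alpha$ and witnesses $h_\alpha$.
The functions that agree with $f_\alpha$ on infinitely many intervals of $h_\alpha$ form a comeager
subset of $\NN$. Take $f$ in all these sets. Given $\alpha$, choose $h$ so that each of its
intervals contains an interval of $h_\alpha$ on which $f=f_\alpha$. Then $h$ witnesses that $f$ is
good for the $\alpha$th array.
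\end{proof}

\begin{lem}\label{lem:code}
Given fewer than $\kappa$ arrays on a set $Y$, there are a set of reals $A$ with $|A|<\kappa$ and
an array on $A\x Y$ whose sections at the points of $A$ are the given arrays.
\end{lem}

\begin{proof}
Fix a base $\set{B_j}{j\in\w}$ of $Y$. Code an array by the set
$\set{(n,m,l,j)}{B_j\sub V_{n,m,l}}$, and let $A\sub\mathrm P(\w^4)$ be the set of codes of the
given arrays. The open sets
\[
\set{(a,y)\in A\x Y}{(n,m,l,j)\in a\text{ and }y\in B_j\text{ for some }j}
\]
form the required array.
\end{proof}

\begin{prop}\label{prop:small}
Let $\kappa$ be an infinite cardinal and let $Y$ be a set whose finite powers are Hurewicz. Then
$Y$ satisfies $\Gp(\kappa)$ if and only if $A\x Y$ satisfies $\sgw$ for every set of reals $A$
with $|A|<\kappa$.
\end{prop}

\begin{proof}
($\Rightarrow$) Let $\langle U_{n,m}\rangle$ be a $\gamma$-matrix on $A\x Y$. For each finite
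$H\sub A$, the sets $V^H_{n,m,l}:=\set{y}{H\x\{y\}\sub U_{n,m}}$ form an array. A function that is
good for all these arrays selects an $\w$-sequence on $A\x Y$.

($\Leftarrow$) Given fewer than $\kappa$ arrays, apply Lemma~\ref{lem:code} and then the property
$\sgw$ of $A\x Y$. We get $f$ such that $\seq{V_{n,f(n)}}{n\in\w}$ is an $\w$-sequence on $Y$ for
each of the given arrays. By Lemma~\ref{lem:group}(2), the function $f$ is good for all of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
(1) Let $\langle V^\alpha_{n,m,l}\rangle$, for $\alpha<\lambda$, be arrays, where $\lambda<\fd$.
For each $\alpha$, the map sending $y\in Y$ to the function
\[
n\mapsto\min\set{m}{y\in V^\alpha_{n,m'}\text{ for all }m'\ge m}
\]
is Borel. Borel images in $\NN$ of sets satisfying $\sbgg$ are bounded~\cite[Theorem~1]{ST}. Let
$b_\alpha$ bound this image. There is $f$ such that all the sets
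$N_\alpha:=\set{n}{b_\alpha(n)\le f(n)}$ are infinite. Then
$\seq{V^\alpha_{n,f(n)}}{n\in N_\alpha}$ is a $\gamma$-sequence, and Lemma~\ref{lem:group}(1)
applies.

(2) The set $Y$ is Hurewicz. Given fewer than $\fg$ arrays, take $a$ in all the corresponding
families from Lemma~\ref{lem:g}. By Lemma~\ref{lem:group}(1), the function $f_a$ is good for all
the arrays. Thus $Y$ satisfies $\Gp(\fg)$. By Lemma~\ref{lem:cov}, it also satisfies $\Gp(\covM)$.

(3) Apply Lemmas~\ref{lem:group}(2) and~\ref{lem:cov}.

(4) All finite powers of $Y$ are Hurewicz~\cite{BT}, so we may use
Proposition~\ref{prop:small}. Let $A$ be a set of reals with $|A|<\fd$. If $\fb<\fd$, then
$|A\x Y|<\fd$, and every set of this size satisfies $\sgw$~\cite{coc2}. If $\fb=\fd$, then $A$
satisfies $\sbgg$~\cite{ST}, and $Y\x A$ satisfies $\sgw$ by (1) and Theorem~\ref{thm:main}.
\end{proof}

\begin{cor}\label{cor:open}
Let $\kappa\le\max\{\fg,\covM\}$ be an infinite regular cardinal, let $X$ be
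$\kappa$-fin-unbounded, and let $Y$ be a set satisfying $\sgg$. Then $(X\cup\Fin)^k\x Y$ satisfies
$\sgw$ for all $k$.\qed
\end{cor}

\section{Characterizations}

We now turn to the converse of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:char}
Let $\kappa$ be a regular cardinal for which a $\kappa$-fin-unbounded set exists, and let $Y$ be a
set. Assume that all finite powers of $Y$ are Hurewicz, or that $\kappa=\fb=\fc$. The following
assertions are equivalent.
\begin{enumerate}
\item $Y$ satisfies $\Gp(\kappa)$.
\item $(X\cup\Fin)^k\x Y$ satisfies $\sgw$ for all $\kappa$-fin-unbounded sets $X$ and all $k$.
\end{enumerate}
\end{thm}

For $x\sub\w$, we write $2x:=\set{2n}{n\in x}$. In particular, $2\w$ is the set of even numbers.

\begin{lem}\label{lem:copies}
Let $X$ be $\kappa$-fin-unbounded and let $A\sub\PN$ with $|A|<\kappa$. There is a
$\kappa$-fin-unbounded set $X'$ such that $X'\cup\Fin$ contains closed copies of $X\cup\Fin$ and
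of $A$.
\end{lem}

\begin{proof}
Put $c:=\set{4n+1}{n\in\w}$ and
\[
X':=\set{2x}{x\in X}\cup\set{c\cup\set{4n+3}{n\in a}}{a\in A}.
\]
Given $d$, choose $d'$ so that every interval of $2d'$ contains an interval of $d$. The double of
an exceptional set for $X$ and $d'$, together with the second part of $X'$, is an exceptional set
for $X'$ and $d$. The required copies are cut out by the closed conditions $x\sub2\w$ and
$c\sub x$.
\end{proof}

\begin{lem}\label{lem:converse}
Assume that $\fb=\fc$. If some array on a space $Y$ has no good function, then there is a
$\fb$-fin-unbounded set $X$ such that $(X\cup\Fin)\x Y$ does not satisfy $\sgw$.
\end{lem}

\begin{proof}
Let $\langle V_{n,m,l}\rangle$ be such an array. We may assume that all sets $V_{n,m,0}$ are empty.
Fix a bijection $\pi\colon\w^3\to\w$ with $\pi(n,m,l)\ge\max\{n,l\}$. Define open subsets of
$\PN\x Y$ by
\[
U_{n,m}:=\bigcup_{l\in\w}\set{x}{\pi(n,m,l')\notin x\text{ for all }l'<l}\x V_{n,m,l}.
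\]
If $x$ contains no number $\pi(n,m,l)$ with the given $n,m$, then the section of $U_{n,m}$ at $x$
is $V_{n,m}$. If $\pi(n,m,l)\in x$, then this section is contained in $V_{n,m,l}$.

Enumerate $\NN=\set{f_\xi}{\xi<\fc}$ and $\roth=\set{d_\xi}{\xi<\fc}$. We construct sets $x_\xi$,
for $\xi<\fc$, maintaining the following condition.
\begin{itemize}
\item[$(*)$] If $F$ is a finite set of points $x_\zeta$ with $\zeta\ge\eta$, then $\bigcup F$
omits infinitely many intervals of $d_\eta$.
\end{itemize}
At step $\xi$, there are fewer than $\fb$ pairs $(\eta,F)$ as in $(*)$ with $\eta\le\xi$ and with
$F$ already constructed, including those with $F=\emptyset$. Hence there is $g$, with $g(j)>j$,
such that for each of these pairs and almost all $j$, the set $[j,g(j))$ contains an interval of
$d_\eta$ omitted by $\bigcup F$.

Put $f:=f_\xi$ and $h(0):=0$. Given $h(i)$, choose $e(i)\ge h(i)$ greater than all numbers
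$\pi(n,f(n),l)$ with $n<h(i)$ and $l\le h(i)$, and put $h(i+1):=g(e(i))$. Since $f$ is not good,
there are a nonempty finite set $G\sub Y$ and an infinite set $I\sub\w$ such that
\[
G\not\sub V_{n,f(n),h(i+1)}\quad\text{for all }i\in I\text{ and }n\in[h(i),h(i+1)).
\]
Put $l(n):=h(i+1)$ if $n\in[h(i),h(i+1))$ with $i\in I$, and $l(n):=0$ otherwise. Let
\[
x_\xi:=\set{\pi(n,f(n),l(n))}{n\in\w}.
\]
For $i\in I$, the element of $x_\xi$ indexed by $n$ is below $e(i)$ if $n<h(i)$, and is at least
$h(i+1)$ otherwise. Thus $x_\xi$ omits $[e(i),g(e(i)))$ for all $i\in I$, and $(*)$ is preserved.
Moreover, for every $n$ we have $G\not\sub V_{n,f(n),l(n)}$, and so
$\{x_\xi\}\x G\not\sub U_{n,f(n)}$.

The points $x_\xi$ are distinct, and by $(*)$ the set $X:=\set{x_\xi}{\xi<\fc}$ is
$\fb$-fin-unbounded. For $x\in X\cup\Fin$ and $n\in\w$, only finitely many $m$ satisfy
$\pi(n,m,l)\in x$ for some $l$. Hence $\langle U_{n,m}\rangle$ is a $\gamma$-matrix on
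$(X\cup\Fin)\x Y$. By construction, no function selects an $\w$-sequence from it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:main}. Assume (2). By
Lemma~\ref{lem:copies} and (2) with $k=2$, the spaces $(X\cup\Fin)\x A\x Y$ and $A\x Y$ satisfy
$\sgw$ whenever $X$ is $\kappa$-fin-unbounded and $A$ is a set of reals with $|A|<\kappa$.

If all finite powers of $Y$ are Hurewicz, then Proposition~\ref{prop:small} gives (1).
If $\kappa=\fb=\fc$, then by Lemma~\ref{lem:converse} every array on every such space $A\x Y$ has
a good function. This function is good for all sections of the array, so (1) follows from
Lemma~\ref{lem:code}.
\end{proof}

\section{A counterexample for $\sgg$}\label{sec:counter}

\begin{thm}\label{thm:random}
The following assertions are jointly consistent with $\fb=\fc=\aleph_2$.
\begin{enumerate}
\item $\PN$ is a union of $\aleph_1$ sets satisfying $\sgg$.
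\item There are a set $Y$ satisfying $\sgg$, a set $A$ of cardinality $\aleph_1$ and an unbounded
tower $X$ of length $\fb$ such that neither $A\x Y$ nor $(X\cup\Fin)\x Y$ satisfies $\sgo$.
\end{enumerate}
\end{thm}

We recall some facts about towers. If $t\sub^*t'$ and $t'\sm t$ is infinite, then $t'\le^*t$, so
towers are $\le^*$-increasing. If $t$ meets almost all intervals of $d$, then $t(n)\le d(2n)$ for
almost all $n$. Hence, given $d$, some member of an unbounded tower omits infinitely many
intervals of $d$, and then so does every finite union of later members. In particular, an
unbounded tower of regular length $\kappa$ is $\kappa$-fin-unbounded. An unbounded tower of length
$\fb$ exists if $\fb=\aleph_1$ or if Martin's Axiom holds.

\begin{lem}\label{lem:tower}
Assume that there is an unbounded tower of length $\w_2$, and let $A\sub\PN$ have cardinality
$\aleph_1$. There is an unbounded tower $X$ of length $\w_2$ such that $A$ is a continuous image
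of a closed subset of $X\cup\Fin$.
\end{lem}

\begin{proof}
Let $\seq{t_\xi}{\xi<\w_2}$ be an unbounded tower and let $A=\set{a_\alpha}{\alpha<\w_1}$. Put
$O_0:=\set{4n+1}{n\in\w}$ and $O_1:=\set{4n+3}{n\in\w}$. We construct a tower
$\seq{s_\alpha}{\alpha<\w_1}$ of sets of odd numbers, each having infinite intersection with both
$O_0$ and $O_1$. At step $\alpha$, take infinite sets $p_i\sub O_i$ that are almost contained in
all earlier terms. Choose $s_\alpha\sub p_0\cup p_1$, coinfinite in $p_0\cup p_1$, so that for all
$n$,
\[
s_\alpha(3n+1)\in p_0,\qquad s_\alpha(3n+2)\in p_1,\qquad
s_\alpha(3n)\in p_1\iff n\in a_\alpha.
\]
Let $X$ consist of the sets $2\w\cup s_\alpha$ for $\alpha<\w_1$, followed by the sets $2t_\xi$
for $0<\xi<\w_2$. This is an unbounded tower. The closed condition $2\w\sub x$ cuts out its first
$\w_1$ terms from $X\cup\Fin$. The continuous map $x\mapsto\set{n}{(x\sm2\w)(3n)\in O_1}$ sends
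them onto $A$.
\end{proof}

The next lemma is a form of Pt\'ak's lemma on convex means~\cite{Ptak}.

\begin{lem}\label{lem:ptak}
Let $C_0,C_1,\dotsc$ be closed subsets of $\PN$ such that no point lies in infinitely many of
them, and let $\varepsilon>0$. There is a finitely supported probability measure $\lambda$ on $\w$
such that $\lambda\set{m}{z\in C_m}<\varepsilon$ for all $z\in\PN$.
\end{lem}

\begin{proof}
Suppose not. For each $M\ge1$, apply the minimax theorem to the finite game in which one player
chooses $m<M$ and the other chooses one of the sets $\set{m<M}{z\in C_m}$. We obtain a probability
measure $\nu_M$ on $\PN$ with $\nu_M(C_m)\ge\varepsilon$ for all $m<M$. Let $\nu$ be the weak$^*$
limit of a subsequence of these measures. As the sets $C_m$ are closed, $\nu(C_m)\ge\varepsilon$
for all $m$. Then the set of points lying in infinitely many $C_m$ has $\nu$-measure at least
$\varepsilon$, a contradiction.
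\end{proof}

Let $\mathbb B$ be the measure algebra of $\PN^{\w_1}$, with its measure $\mu$, and let
$\seq{r_\alpha}{\alpha<\w_1}$ be the random reals that it adds. We use the standard properties of
this forcing~\cite{BJ}. The passage from names to ground model covers in the next proof is familiar
from preservation theorems for random forcing; see Scheepers and Tall~\cite{STall}.

\begin{lem}\label{lem:ground}
If $G$ is $\mathbb B$-generic over $V$, then $\PN\cap V$ satisfies $\sgg$ in $V[G]$.
\end{lem}

\begin{proof}
Work in $V$. Let $\dot U_{n,m}$ be names for open subsets of $\PN$. We may assume that the trivial
condition forces them to form a $\gamma$-matrix on the ground model reals. There is $\beta<\w_1$
such that all Boolean values $\bv{B\sub\dot U_{n,m}}$, for basic open sets $B$, depend only on the
coordinates below $\beta$. For $z\in\PN$, put
\[
u_{n,m}(z):=\mu\bv{z\notin\dot U_{n,m}}
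=\inf_j\mu\bv{\set{x}{x\cap j=z\cap j}\not\sub\dot U_{n,m}}.
\]
These functions are upper semicontinuous, and $\lim_mu_{n,m}(z)=0$ for all $n$ and $z$. For each
$n$, apply Lemma~\ref{lem:ptak} with $\varepsilon=2^{-n}$ to the closed sets
$\set{z}{u_{n,m}(z)\ge2^{-n}}$. We obtain a probability measure $\lambda_n$ on $\w$ with
\[
\sum_m\lambda_n(\{m\})\,u_{n,m}(z)\le2^{1-n}\quad\text{for all }z\in\PN.
\]
Let $\dot f$ be a name for an element of $\NN$, depending only on the coordinate $\beta$, such
that $\mu\bv{\dot f(n)=m}=\lambda_n(\{m\})$ for all $n,m$. By independence,
$\mu\bv{z\notin\dot U_{n,\dot f(n)}}\le2^{1-n}$. By the Borel--Cantelli lemma, for each $z\in\PN$
it is forced that $z\in\dot U_{n,\dot f(n)}$ for almost all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Let $V$ satisfy Martin's Axiom and $\fc=\aleph_2$, and let $G$ be $\mathbb B$-generic over $V$.
The forcing is ccc and $\NN$-bounding. Hence $\fb=\fc=\aleph_2$ in $V[G]$, and a ground model
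unbounded tower of length $\w_2$ remains unbounded. Put $V_\alpha:=V[\seq{r_\beta}{\beta<\alpha}]$
and $Z_\alpha:=\PN\cap V_\alpha$. Then $\PN=\bigcup_{\alpha<\w_1}Z_\alpha$. Since $V[G]$ is an
extension of $V_\alpha$ by $\aleph_1$ random reals, Lemma~\ref{lem:ground} shows that each
$Z_\alpha$ satisfies $\sgg$. This proves (1).

Let $\oplus$ denote symmetric difference, and put
\[
A:=\set{r_\alpha}{\alpha<\w_1},\qquad Y:=\bigcup_{\alpha<\w_1}(Z_\alpha\oplus r_\alpha).
\]
The continuous map $\oplus$ sends $A\x Y$ onto $\PN$, so $A\x Y$ does not satisfy $\sgo$. By
Lemma~\ref{lem:tower}, neither does $(X\cup\Fin)\x Y$ for a suitable unbounded tower $X$ of length
$\w_2$. It remains to show that $Y$ satisfies $\sgg$.

Let $\langle U_{n,m}\rangle$ be a $\gamma$-matrix on $Y$ consisting of open subsets of $\PN$. It is
coded in some $V_\beta$. The Borel set $B_n:=\bigcup_j\bigcap_{m\ge j}U_{n,m}$ contains all finite
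modifications of $r_\beta$, which is random over $V_\beta$. Thus the set of points all of whose
finite modifications lie in $B_n$ is not null. By the zero-one law, $B_n$ has Lebesgue measure one.
In $V_\beta$, choose $g\in\NN$ such that $\bigcap_{m\ge g(n)}U_{n,m}$ has measure greater than
$1-2^{-n}$ for every $n$. Each real that is random over $V_\beta$ lies in almost all of these
intersections. This applies to all points of $Z_\alpha\oplus r_\alpha$ for $\alpha\ge\beta$.

The property $\sgg$ is preserved by countable unions (Scheepers~\cite{Sch99}; see
also~\cite{TsAdd}). Hence there is $f\ge g$ such that $\seq{U_{n,f(n)}}{n\in\w}$ is a
$\gamma$-sequence on $\bigcup_{\alpha<\beta}(Z_\alpha\oplus r_\alpha)$. By the choice of $g$, it is
a $\gamma$-sequence on $Y$.
\end{proof}

\section{A counterexample for $\gamma$-sets}

\begin{thm}\label{thm:gamma}
It is consistent with $\fd=\fc=\aleph_2$ that there are a $\gamma$-set $Y$, a set $A$ of
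cardinality $\aleph_1$ and an unbounded tower $X$ of length $\fd$ such that neither $A\x Y$ nor
$(X\cup\Fin)\x Y$ satisfies $\sgo$.
\end{thm}

We use two characterizations due to Gerlits and Nagy~\cite{GN}. A set $Y$ is a $\gamma$-set if and
only if every $\w$-sequence on $Y$ has a $\gamma$-subsequence. Equivalently, if
$\cU_0,\cU_1,\dotsc$ are families of open sets and every finite subset of $Y$ is contained in a
member of each $\cU_j$, then there are $U_j\in\cU_j$ forming a $\gamma$-sequence on $Y$.

Given sets $Z_\alpha\sub\PN$ for $\alpha<\w_1$, put
\[
\Sigma_\beta:=\bigcup_{\alpha<\beta}\{\alpha\}\x Z_\alpha\sub\beta\x\PN,
\]
where countable ordinals carry the discrete topology. We first merge these spaces into one
$\gamma$-set. The argument follows the construction of $\gamma$-sets from towers by Orenshtein and
Tsaban~\cite{OT}, with each member of the tower replaced by a copy of some $Z_\alpha$.

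\begin{lem}\label{lem:merge}
Assume that $\fb=\aleph_1$, that $\PN=\bigcup_{\alpha<\w_1}Z_\alpha$ with $\Fin\sub Z_0$, and that
$\Sigma_\beta$ is a $\gamma$-set whenever $0<\beta<\w_1$. Then there are a $\gamma$-set $Y$ and a
set $A$ of cardinality $\aleph_1$ such that $\PN$ is a continuous image of $A\x Y$.
\end{lem}

\begin{proof}
Let $A=\set{t_\alpha}{\alpha<\w_1}$ be an unbounded tower with $t_0=\w$. Write
$t[z]:=\set{t(n)}{n\in z}$, and put
\[
Y_\beta:=\set{t_\alpha[z]}{\alpha<\beta,\ z\in Z_\alpha},\qquad Y:=\bigcup_{\beta<\w_1}Y_\beta.
\]
The map $(t,y)\mapsto\set{n}{t(n)\in y}$ is continuous on $A\x Y$ and sends
$(t_\alpha,t_\alpha[z])$ to $z$, so it is onto $\PN$. For $0<\beta<\w_1$, the set $Y_\beta$
contains $\Fin$ and is a continuous image of $\Sigma_\beta$. In particular, it is a $\gamma$-set.

Let $\cU$ be an $\w$-cover of $Y$ by open subsets of $\PN$. Put $\beta_0:=1$. Given $\beta_n$, take
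a $\gamma$-sequence on $Y_{\beta_n}$ consisting of members of $\cU$. Choose a subsequence
$\seq{W^n_i}{i\in\w}$ and $d_n\in\roth$ such that
\[
\set{x}{x\cap[d_n(i),d_n(i+1))=\emptyset}\sub W^n_i\quad\text{for all }i.
\]
To do so, first take $W^n_i\supseteq\mathrm P(d_n(i))$ and then take $d_n(i+1)$ large enough. Pick
$\beta_{n+1}>\beta_n$ such that $t_{\beta_{n+1}}$ omits infinitely many intervals of $d_n$.

Let $\beta:=\sup_n\beta_n$. Put $K_j:=\set{x}{x\sm j\sub t_\beta}$ and
$\cU_j:=\set{U\in\cU}{K_j\sub U}$. A finite set $F\sub Y_\beta$ is contained in some
$Y_{\beta_n}$, and $t_\beta$ omits the $i$th interval of $d_n$ for infinitely many $i$. Given $j$,
we have $F\cup K_j\sub W^n_i$ for all large enough such $i$. Since $Y_\beta$ is a $\gamma$-set,
there are $U_j\in\cU_j$ forming a $\gamma$-sequence on $Y_\beta$. Every point of $Y\sm Y_\beta$ is
almost contained in $t_\beta$, and so lies in almost all $K_j$. Thus $\set{U_j}{j\in\w}$ is a
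$\gamma$-cover of $Y$.
\end{proof}

We now force the assumptions of Lemma~\ref{lem:merge}. Let $V$ satisfy Martin's Axiom and
$\fc=\aleph_2$. For $\alpha\le\w_1$, let $\delta_\alpha$ be the ordinal product $\w_2\cdot\alpha$,
and put $\delta:=\delta_{\w_1}$. We define a finite support iteration
$\seq{\bbP_\eta,\dot\bbQ_\eta}{\eta<\delta}$ with limit $\bbP_\delta$. We write $G_\eta$ for the
generic filter on $\bbP_\eta$, and put
\[
Z_\alpha:=\PN\cap V[G_{\delta_\alpha}]\quad\text{for }\alpha<\w_1.
\]
Given $\bbP_{\delta_\gamma}$, fix $\bbP_{\delta_\gamma}$-names $\seq{\dot U^\eta_j}{j\in\w}$, for
$\eta\in[\delta_\gamma,\delta_{\gamma+1})$, listing all sequences of open subsets of
$(\gamma+1)\x\PN$ in $V[G_{\delta_\gamma}]$ that are $\w$-sequences on $\Sigma_{\gamma+1}$.
The poset $\bbQ_\eta$ consists of pairs $(s,F)$, where $s\in\Fin$ and $F$ is a finite subset of
$\Sigma_{\gamma+1}$. We declare $(s',F')\le(s,F)$ if $s'$ end-extends $s$, $F\sub F'$, and
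$F\sub U^\eta_j$ for all $j\in s'\sm s$.

Each $\bbQ_\eta$ is $\sigma$-centered and adds a subsequence of $\seq{U^\eta_j}{j\in\w}$ that is a
$\gamma$-sequence on $\Sigma_{\gamma+1}$. By induction, each $\bbP_\eta$ is ccc and has a dense
subset of cardinality at most $\aleph_2$. Hence $\aleph_2$ names suffice for each list, and
$\fc=\aleph_2$ in $V[G_\delta]$.

A condition $p$ is \emph{determined} if, for each $\eta\in[\delta_\gamma,\delta_{\gamma+1})$ in its
support, $p(\eta)$ is the canonical name for
\[
\bigl(s,\set{(\alpha_i,\dot z_i)}{i<r}\bigr),
\]
where $s\in\Fin$, $r\in\w$ and the ordinals $\alpha_i\le\gamma$ are given in $V$, and each
$\dot z_i$ is a $\bbP_{\delta_{\alpha_i}}$-name for a subset of $\w$. The tuple
$(s,\alpha_0,\dots,\alpha_{r-1})$ is the \emph{type} of $p(\eta)$. There are only countably many
types for each $\eta$. Determined conditions are dense, by induction on the largest element of the
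support.

The next lemma is what keeps $\fd$ large. Miller used compactness in a similar way for a single
$\w$-cover of the Cantor space~\cite{Miller}, and limits of sequences of conditions in an iteration
were used by Goldstern, Mej\'ia and Shelah~\cite{GMS}.

\begin{lem}\label{lem:limit}
Let $q_0,q_1,\dotsc$ be determined conditions in $\bbP_\delta$ whose supports form a
$\Delta$-system with root $R$. Assume that for each $\eta\in R$ the type of $q_j(\eta)$ does not
depend on $j$. Then some condition forces that $q_j\in\dot G_\delta$ for infinitely many $j$.
\end{lem}

\begin{proof}
For $\eta\in R$, write
$q_j(\eta)=(s^\eta,\set{(\alpha^\eta_i,\dot z^\eta_{i,j})}{i<r^\eta})$. Let $L$ be the finite set
consisting of $0$, $\delta$ and all ordinals $\eta$, $\eta+1$, $\delta_{\alpha^\eta_i}$ with
$\eta\in R$ and $i<r^\eta$. Going through $L$ in increasing order, we find for each $\zeta\in L$ a
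condition $p\in\bbP_\zeta$ and a $\bbP_\zeta$-name $\dot E$ such that $p$ forces:
\begin{enumerate}
\item[(a)] $\dot E\sub\w$ is infinite, and $q_j\rest\zeta\in\dot G_\zeta$ for all $j\in\dot E$;
\item[(b)] if $\delta_{\alpha^\eta_i}\le\zeta$, then $\seq{\dot z^\eta_{i,j}}{j\in\dot E}$
converges to a point of $Z_{\alpha^\eta_i}$.
\end{enumerate}
The case $\zeta=\delta$ proves the lemma.

At each step it is enough to secure (a), with a stronger condition and a subset of the previous
$\dot E$. The earlier instances of (b) are then inherited. For the instances with
$\delta_{\alpha^\eta_i}=\zeta$, we shrink $E$ in $V[G_\zeta]$ using the compactness of $\PN$. The
limits belong to $V[G_\zeta]$, and hence to $Z_{\alpha^\eta_i}$. For $\zeta=0$, we start from
$E=\w$.

Let $p,\dot E$ work for $\zeta$, let $\zeta'$ be the next element of $L$, and let $\dot E'$ be a
name for $\set{j\in E}{q_j\rest\zeta'\in G_{\zeta'}}$. We find an extension of $p$ forcing that
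$\dot E'$ is infinite.

Suppose that $\zeta\notin R$. Then $R\cap[\zeta,\zeta')=\emptyset$, and we show that $p$ itself
works. Take $p'\le p$ in $\bbP_{\zeta'}$. For all large $j$, the supports of $p'$ and $q_j$ are
disjoint on $[\zeta,\zeta')$. By (a), for arbitrarily large $j$ there is a common extension
$p''\in\bbP_\zeta$ of $p'\rest\zeta$ and $q_j\rest\zeta$ forcing $j\in\dot E$. The union of $p''$
with the restrictions of $p'$ and $q_j$ to $[\zeta,\zeta')$ extends $p'$ and forces $j\in\dot E'$.

Suppose that $\zeta\in R$, so that $\zeta'=\zeta+1$. Work in $V[G_\zeta]$ with $p\in G_\zeta$, and
write $q_j(\zeta)=(s,F_j)$. Let $F$ consist of the points
$(\alpha^\zeta_i,\lim_{j\in E}z^\zeta_{i,j})$ for $i<r^\zeta$. By (b), the pair $(s,F)$ belongs to
$\bbQ_\zeta$. If $(s',F')\le(s,F)$, then the open set $\bigcap_{m\in s'\sm s}U^\zeta_m$ contains
$F$, and hence it contains $F_j$ for almost all $j\in E$. For these $j$, the condition
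$(s',F'\cup F_j)$ extends both $(s',F')$ and $(s,F_j)$. Thus $p$, followed by a name for $(s,F)$,
forces that $\dot E'$ is infinite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gamma}]
Fix an unbounded tower $\seq{t_\xi}{\xi<\w_2}$ in $V$. We show that it remains unbounded in
$V[G_\delta]$. Otherwise there are a name $\dot g$ for an element of $\NN$, determined conditions
$p_\xi$ and numbers $n_\xi$ such that $p_\xi$ forces $t_\xi(n)\le\dot g(n)$ for all $n\ge n_\xi$.
There is $\Xi\sub\w_2$ of cardinality $\aleph_2$ on which $n_\xi$ has a constant value $n^*$, the
supports form a $\Delta$-system, and the types at each point of the root agree. The set
$\set{t_\xi}{\xi\in\Xi}$ is unbounded in $V$. Hence there are $n\ge n^*$ and distinct
$\xi_j\in\Xi$ with $t_{\xi_j}(n)\ge j$. By Lemma~\ref{lem:limit}, some condition forces that
$\dot g(n)\ge j$ for infinitely many $j$, a contradiction.

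Work in $V[G_\delta]$. An unbounded $\le^*$-increasing sequence of length $\w_2$ witnesses
$\fd\ge\aleph_2$, so $\fd=\fc=\aleph_2$. Since $\delta$ has cofinality $\w_1$, we have
$\PN=\bigcup_{\alpha<\w_1}Z_\alpha$, and the Cohen reals added at limit stages witness
$\fb=\aleph_1$. Let $0<\beta<\w_1$ and consider an $\w$-sequence on $\Sigma_\beta$ consisting of
open subsets of $\beta\x\PN$. It is coded in $V[G_{\delta_\gamma}]$ for some countable
$\gamma\ge\beta$. Adding $[\beta,\gamma]\x\PN$ to each term gives an $\w$-sequence on
$\Sigma_{\gamma+1}$, for which one of the iterands added a $\gamma$-subsequence. Thus
$\Sigma_\beta$ is a $\gamma$-set.

Lemma~\ref{lem:merge} now gives $A$ and $Y$, and Lemma~\ref{lem:tower} gives $X$. Both $A\x Y$ and
a closed subset of $(X\cup\Fin)\x Y$ map continuously onto $\PN$, so neither product satisfies
$\sgo$.
\end{proof}

\section{Comments and open problems}\label{sec:comments}

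\subsection{The bound on $\kappa$}
By Corollary~\ref{cor:open}, we have $\max\{\fg,\covM\}=\aleph_1$ in the models of
Theorems~\ref{thm:random} and~\ref{thm:gamma}. In both of them, the product theorem therefore
fails at the first cardinal that the corollary does not cover. Under the Continuum Hypothesis, the
corollary covers all $\kappa\le\fd$. This gives the following result.

\begin{cor}
The assertion obtained from Theorem~\ref{thm:PSZ} by replacing $\sbgg$ with $\sgg$ is independent
of $\mathsf{ZFC}$. So is the assertion obtained by replacing it with $\sone(\Omega,\Gamma)$.\qed
\end{cor}

\subsection{Additivity numbers}
The \emph{additivity number} of a property is the least number of sets of reals with this property
whose union fails to have it. Scheepers showed that for $\sgg$ it lies between the distributivity
number $\mathfrak h$ and $\fb$~\cite{Sch99}. Whether it can be smaller than $\fb$ is asked
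in~\cite{TsAdd} and~\cite[Problem~6.13]{TsOpen}. Miller, Tsaban and Zdomskyy asked the same about
the conjunction of the Hurewicz property and $\sgo$. They also asked whether $\fd$ is the least
cardinality of a space whose product with some Lindel\"of $\sgg$ space fails $\sgo$
\cite[Sections~2 and~3]{MTZ}. Theorem~\ref{thm:random} answers all three questions.

\begin{cor}
It is consistent that these three cardinals equal $\aleph_1$ while $\fb=\aleph_2$.\qed
\end{cor}

\subsection{Open problems}
All finite powers of a $\gamma$-set are $\gamma$-sets~\cite{coc2}, and hence are Hurewicz.
By Proposition~\ref{prop:small} and Theorem~\ref{thm:main}, if $\kappa$ is regular and all sets of
reals of cardinality less than $\kappa$ are productively $\sgw$ among metrizable spaces, then the
product of a $\kappa$-fin-unbounded scale set with a $\gamma$-set satisfies $\sgw$. This answers
Problem~7.10 of~\cite{PSZ} for metrizable $Y$.

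The set $Y$ in Theorem~\ref{thm:random} is not claimed to be a $\gamma$-set, and in the model of
Theorem~\ref{thm:gamma} we have $\fb=\aleph_1$. Neither construction decides the following problem.

\begin{prob}
Does every $\gamma$-set $Y$ satisfy $\Gp(\fb)$? Equivalently, does $A\x Y$ satisfy $\sgw$ for
every set of reals $A$ with $|A|<\fb$?
\end{prob}

A positive answer would settle Problems~7.7 and~7.8 of~\cite{PSZ}, and the remaining part of
Problem~7.6. By Theorem~\ref{thm:classes}, a counterexample requires $\max\{\fg,\covM\}<\fb$.

Every set satisfying $\Gp(\aleph_1)$ is Hurewicz and satisfies $\sgw$. Cases (2) and (3) of
Theorem~\ref{thm:classes} are partial converses.

\begin{prob}
Does every Hurewicz set satisfying $\sgw$ satisfy $\Gp(\aleph_1)$?
\end{prob}

\end{document}
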